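\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eH}{\widehat{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\GM}{G_{\rm M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\jq}{\langle q\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
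\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title[Sharp Accuracy of Continuum Models]{Sharp Accuracy of Electronic Continuum Models of Twisted Bilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, within an energy window, the tight-binding Hamiltonian of a bilayer with small twist angle $\theta$ is unitarily equivalent to a moir\'e-periodic continuum model up to an error $O(e^{-c/\theta})$ in operator norm. The interlayer coupling need not be weak: we ask only that the momenta allowed in the window lie in isolated wells. Spectral gaps, band projections and the integrated density of states therefore carry over, with no Gaussian smearing. We prove the same for the Taylor-expanded models of Quan, Watson and Massatt, with error bounds uniform in $\theta$. For the simplified model of twisted bilayer graphene in the Bistritzer--MacDonald scaling, at every coupling ratio, the best accuracy of any valley-conserving model is $\exp(-(z|K|+o(1))/\theta)$, where $z$ is the interlayer distance and $K$ the Dirac momentum.
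\end{abstract}

\maketitle

\section{Introduction}

Theories of the correlated phases of twisted bilayer graphene (TBG) \cite{Cao} usually start from the Bistritzer--MacDonald (BM) model \cite{BM} or a refinement of it. Such a model is periodic on the moir\'e scale, and one takes from it a group of isolated bands together with their eigenfunctions. The underlying tight-binding Hamiltonian $H$ is aperiodic for almost every twist angle $\theta$. One would like to know that it nevertheless has the same gaps, the same number of states between them, and nearly the same spectral projections.

Quan, Watson and Massatt \cite{QWM} constructed continuum models with Taylor orders $\fm,\fn$, hopping range $d_\tau$ and momentum cutoff $r$. They compared the density of states (DoS) of these models with that of $H$ after smearing by a Gaussian of width $\varepsilon$. Their main theorem, for weak coupling and energies near the Dirac point, bounds the difference by
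\begin{equation}\label{old}
C\big(\varepsilon^{-2}e^{-\gamma_hd_\tau}+\varepsilon^{-4}e^{-\gamma_mr}+\varepsilon^{-1}e^{-\gamma_g\varepsilon^{-2}}\big)+C'\varepsilon^{-2}\,(\text{Taylor remainders}).
\end{equation}
Here $C,C'$ depend on $\theta$, and the remainders are evaluated at the cutoff radius. The bound diverges as $\varepsilon\to0$. It cannot show that $H$ has a gap, and it gives no information about eigenfunctions.

We obtain three results.
\begin{enumerate}
\item In an energy window $I$, the operator $H$ is unitarily equivalent to a continuum model up to $O(e^{-c/\theta})$ in norm (Theorem \ref{thm:main}). The window and the coupling strength are arbitrary, provided the allowed momenta lie in isolated wells, and the angle may be commensurate or not. As a result, the integrated DoS agree up to an energy shift $O(e^{-c/\theta})$. Each isolated group of bands gives an isolated part of $\spec H$ with exactly the predicted number of states.
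\item The models of \cite{QWM} have the same property (Theorem \ref{thm:taylor}). The constants do not depend on $\theta$, and the Taylor remainders are evaluated on the scale of the energy window. In the BM scaling they are $O(\theta^{\fm+1}+\theta^{\fn+2})$.
\item At weak coupling we identify the constant $c$ and show that it is optimal. For the simplified TBG of \cite{WKML,QWM}, no valley-conserving model has a better exponent, at any value of the BM coupling ratio, magic or not (Theorem \ref{thm:lower}). The exponent is also optimal for the integrated DoS within our class of hopping functions (Proposition \ref{prop:gap}).
\end{enumerate}

The proofs start from the identity $H\Sa=\Sa\bH$. Here $\Sa$ evaluates a continuum wave function at the atoms, and $\bH$ is a moir\'e-periodic operator with infinitely many wells in momentum space. A continuum model keeps one copy of each well, so its error is a tunneling effect. We handle it along the lines of the multiple-well theory of Helffer and Sj\"ostrand \cite{HS1,HS2}, using Agmon estimates \cite{Ag} for whole spectral subspaces, as in \cite{Gr}. For the lower bound, a mirror symmetry produces an exact resonance between the valleys. We compute the tunneling amplitude by Bardeen's formula \cite{Ba} and the principle that one long jump dominates \cite{CNW}. A heat trace evaluated at complex points, in the spirit of \cite{Ze}, shows that the amplitude is nonzero for some band.

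The closest earlier work, besides \cite{QWM}, is that of Massatt, Carr, Luskin and Ortner \cite{MCLO,MCL}. The momentum space formulation, the topological condition on the allowed momenta, and the exponential accuracy of momentum truncation for smeared observables are due to them. Wave packet dynamics were justified in \cite{WKML}, to higher order in \cite{QKLW,BCMQ}, and with relaxation in \cite{KLW}. These works give errors polynomial in $\theta$ and do not compare spectra. Expansions of the smoothed DoS in powers of $\theta$ appear in \cite{CM}. Jauslin and Mastropietro \cite{JM} prove that the Dirac cones survive large momentum transfers at weak coupling and Diophantine angles. The gap in Proposition \ref{prop:gap} arises by the mechanism found by Mele \cite{Me}.

We do not treat relaxation, or windows whose allowed momenta wind around the Brillouin zone. Our thresholds $\theta_0$ are not explicit.

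\subsection{Structure of paper}
Section 2 sets up the tight-binding model and the identity $H\Sa=\Sa\bH$. Section 3 defines the continuum models and states the upper bounds, and Section 4 states the lower bounds. The longer proofs are in the appendices.

\section{Tight-Binding Model}

\subsection{Monolayer graphene model}
We use the geometry of \cite{QWM}. The lattice $\R$ is generated by $\frac a2(\pm1,\sqrt3)$. It has unit cell $\Gamma$ and reciprocal lattice $\R^*$. The orbitals $\sigma\in\{A,B\}$ sit at $\tau_A=0$ and $\tau_B=(0,a/\sqrt3)$. Let $K=\frac{4\pi}{3a}(1,0)$. The Dirac points $\mathcal D=\{\pm K\}+\R^*$ form a honeycomb with nearest-neighbor distance $|K|$. A hopping function $h:\R\to\C^{2\times2}$ with $h(-X)=h(X)^*$ has the Bloch matrix
\[
\tilde h(k)_{\sigma\sigma'}=\sum_{X\in\R}e^{-ik\cdot(X+\tau_\sigma-\tau_{\sigma'})}h_{\sigma\sigma'}(X).
\]
In the \emph{nearest-neighbor model}, $\tilde h_{AA}=\tilde h_{BB}=0$ and $\tilde h_{AB}(k)=-t_0\sum_e e^{ik\cdot e}$, summed over the three bonds $e$ at an $A$ atom. Its linearization at a Dirac point has square $v_F^2|k|^2$ with $v_F>0$.

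\subsection{Twisted bilayer tight-binding model}
Let $R_1,R_2,J$ be the rotations by $-\theta/2,\theta/2,\pi/2$. Layer $j$ has atoms at $R_j(X+\tau_\sigma)$, reciprocal lattice $\R_j^*=R_j\R^*$, Dirac point $K_j=R_jK$, and Bloch matrix $\tilde h_j(q)=\tilde h(R_j^{-1}q)$. Let $\Omega$ be the set of all orbitals. The Hamiltonian $H$ on $\ell^2(\Omega)$ has hopping $h$ within each layer. Its matrix element between an orbital $\sigma$ of layer 1 at $x$ and an orbital $\sigma'$ of layer 2 at $x'$ is $h^{12}_{\sigma\sigma'}(x-x')$. We write $\hat h^{12}(\xi)=\int e^{-i\xi\cdot x}h^{12}(x)\,dx$.

\begin{assumption}\label{as:hop}
The function $h^{12}$ is continuous, and for some $\gamma,\gamma',C_0>0$ and $w\le C_0$,
\[
|h(X)|\le C_0e^{-\gamma|X|},\qquad |h^{12}(x)|\le we^{-\gamma|x|},\qquad |\hat h^{12}(\xi)|\le we^{-\gamma'|\xi|}.
\]
\end{assumption}
Both $h^{12}$ and $w$ may depend on $\theta$. Constants $C,c>0$ depend only on the data in the assumptions and on parameters declared fixed, and never on $\theta$ or $w$. By Schur's test, the interlayer part of $H$ has norm at most $Cw$.

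Let $\Pi_L$ be the indicator of $\{|x|<L\}$. The DoS per unit area, $\mu$, is any weak limit point as $L\to\infty$ of the measures $f\mapsto(\pi L^2)^{-1}\Tr\Pi_Lf(H)$. We put $N(E)=\mu((-\infty,E])$. We call $\theta$ \emph{incommensurate} if $\R_1^*\cap\R_2^*=\{0\}$. In that case the limit exists \cite{MLO}, and the smeared DoS of \cite{QWM} is
\[
D_\varepsilon(E)=\frac{|\Gamma|}4\int\delta_\varepsilon(E-\lambda)\,d\mu(\lambda),\qquad \delta_\varepsilon(x)=\frac{e^{-x^2/2\varepsilon^2}}{\varepsilon\sqrt{2\pi}}.
\]

\subsection{Momentum space}
The Bloch transform identifies $\ell^2(\Omega)$ with the pairs $v=(v_1,v_2)$ of $\C^2$-valued functions on $\RR^2$ such that
\[
v_{j\sigma}(q+R_jG)=e^{-iG\cdot\tau_\sigma}v_{j\sigma}(q),\qquad G\in\R^*,
\]
with the $L^2$ norm over one cell of $\R_j^*$. The intralayer part becomes multiplication by $\tilde h_j$. By Poisson summation \cite{MCLO,QWM},
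\begin{equation}\label{inter}
(H_{12}v_2)_\sigma(q)=\frac1{|\Gamma|}\sum_{G\in\R^*}\sum_{\sigma'}e^{iG\cdot\tau_\sigma}\hat h^{12}_{\sigma\sigma'}(q+R_1G)\,v_{2\sigma'}(q+R_1G).
\end{equation}
Put $\vartheta=2\sin(\theta/2)$ and $\GM=(R_2-R_1)G=\vartheta JG$. The vectors $\GM$ form the moir\'e reciprocal lattice $\R^*_{\rm M}$, and the moir\'e cell $\Gamma_{\rm M}$ has area $|\Gamma|/\vartheta^2$. Given $2\times2$ matrix functions $a_j=a_j^*$ and $b_G$, define $\mathsf H[a,b]$ by
\begin{equation}\label{form}
\begin{aligned}
(\mathsf H[a,b]u)_1(q)&=a_1(q)u_1(q)+\textstyle\sum_Gb_G(q)\,u_2(q-\GM),\\
(\mathsf H[a,b]u)_2(q)&=a_2(q)u_2(q)+\textstyle\sum_Gb_G(q+\GM)^*\,u_1(q+\GM).
\end{aligned}
\end{equation}
Using quasi-periodicity in \eqref{inter} and in its analogue for $H_{21}$, we find $Hv=\bH v$, where
\[
\bH=\mathsf H[\tilde h_j,t_G],\qquad t_G(q)_{\sigma\sigma'}=|\Gamma|^{-1}e^{iG\cdot(\tau_\sigma-\tau_{\sigma'})}\hat h^{12}_{\sigma\sigma'}(q+R_1G).
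\]
Note that
\begin{equation}\label{tG}
|t_G(q)|+|t_G(q+\GM)|\le Cwe^{\gamma'|q|-\gamma'|G|}.
\end{equation}

For a decaying function $u\in L^2(\RR^2;\C^4)$ of the momentum, define
\[
(\Sa u)_{j\sigma}(q)=\sum_Ge^{iG\cdot\tau_\sigma}u_{j\sigma}(q+R_jG).
\]
In position space, $\Sa$ evaluates the wave function at the atoms and multiplies by $|\Gamma|^{1/2}$. We write $\jq=(1+|q|^2)^{1/2}$.

\begin{lemma}\label{lem:S}
We have $\|\Sa u\|\le C\|\jq^2u\|$ and $\langle v,\Sa u\rangle=\int_{\RR^2}\bar v\cdot u$. If $\theta$ is small and $e^{(\gamma'+1)|q|}u\in L^2$, then $H\Sa u=\Sa\bH u$.
\end{lemma}
\begin{proof}
The first claim is the Cauchy--Schwarz inequality. The second follows from the quasi-periodicity of $v$. By \eqref{tG}, the series for $\jq^2\bH u$ converges absolutely in $L^2$. Hence $\langle Hv,\Sa u\rangle=\int\overline{\bH v}\cdot u=\int\bar v\cdot\bH u=\langle v,\Sa\bH u\rangle$.
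\end{proof}

\section{Continuum models and their accuracy}

\subsection{Continuum model}
A \emph{continuum model} is a finite direct sum $H_c=\bigoplus_\nu H_\nu$ of self-adjoint operators of the form \eqref{form} on $L^2(\RR^2;\C^4)$, with Lipschitz coefficients. In position space, with $D=-i\nabla$, such an operator has diagonal blocks $a_j(D)$ and off-diagonal block $\sum_Gb_G(D)e^{i\GM\cdot x}$. It is therefore moir\'e-periodic. Its Bloch fibers $H_c(q)$ act on the cosets $q+\R^*_{\rm M}$, and its DoS is
\[
\int f\,d\mu_c=(2\pi)^{-2}\int_{\RR^2/\R_{\rm M}^*}\Tr f(H_c(q))\,dq.
\]
We set $\Sa u=\sum_\nu\Sa u_\nu$.

Let $t_G^0$ be $t_G$ with $R_1$ replaced by the identity. Up to a gauge, the untwisted bilayer with relative shift $b$ has the Bloch matrix
\[
\mathcal H(k,b)=\sum_G\mathcal H_G(k)e^{iG\cdot b}=\begin{pmatrix}\tilde h(k)&\sum_Gt^0_G(k)e^{iG\cdot b}\\ \text{h.c.}&\tilde h(k)\end{pmatrix}.
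\]
Fix a window $I=(E_0-\Sigma,E_0+\Sigma)$.

\begin{assumption}\label{as:wells}
There are $d>0$, finitely many open sets $W_\nu$, and smooth Jordan domains $U_\nu\supset\overline{W_\nu}$ such that:
\begin{enumerate}
\item[(i)] $\overline{U_\nu}$ meets none of the \emph{wells} $W_{\nu'}+G$, $G\in\R^*$, except $W_\nu$ itself;
\item[(ii)] for all $k$ outside the wells and all $b$, every eigenvalue of $\mathcal H(k,b)$ is at distance at least $\Sigma+3d$ from $E_0$.
\end{enumerate}
\end{assumption}

This is the homotopy condition of \cite{MCLO}, imposed on the local bilayer bands. For example, the nearest-neighbor bands equal $\pm t_0$ on straight lines that cut the plane into triangles and hexagons. Slightly shrunken copies of these cells serve as wells for every window whose distance from $\pm t_0$ exceeds the supremum of the norm of the interlayer block of $\mathcal H$.

Let $\pi_\nu:\RR^2\to\overline{U_\nu}$ be a Lipschitz map that fixes $\overline{U_\nu}$ and sends its complement into $\partial U_\nu$. For a disc we take the nearest-point projection. In general we conjugate that projection by a diffeomorphism of the plane that is the identity near infinity and maps $U_\nu$ to a disc. The \emph{unexpanded model} is
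\begin{equation}\label{exact}
H_c=\bigoplus_\nu H_\nu,\qquad H_\nu=\mathsf H[\tilde h_j\circ\pi_\nu,\;t_G\circ\pi_\nu].
\end{equation}

\subsection{Convergence of the density of states}

\begin{definition}\label{def:rep}
A continuum model $H_c$ \emph{represents $H$ on $I$ with error $\delta$} if the following hold for some compact interval $I^+\supset I$, with $\sP=1_{I^+}(H_c)$.
\begin{enumerate}
\item[(i)] The operator $e^{(\gamma'+1)|q|}\sP$ is bounded, and $V=\Sa|_{\Ran\sP}$ satisfies $\|V^*V-1\|\le\min\{\delta,\frac12\}$.
\item[(ii)] Let $\U=V(V^*V)^{-1/2}$, which is an isometry. The compression $H^\perp$ of $H$ to $(\Ran\U)^\perp$ has no spectrum in $I$, and
\[
\big\|H-(\U H_c\,\U^*\oplus H^\perp)\big\|\le\delta .
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cons}
Suppose that $H_c$ represents $H$ on $I$ with error $\delta$. Put $N_c(E)=\mu_c(I^+\cap(-\infty,E])$ and $I_\delta=\{E:[E-\delta,E+\delta]\subset I\}$.
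\begin{enumerate}
\item[(a)] Each point of $I_\delta$ in the spectrum of one of $H,H_c$ is within $\delta$ of the spectrum of the other.
\item[(b)] There is a constant $N_*$ such that
\begin{equation}\label{ids}
N_c(E-\delta)\le N(E)-N_*\le N_c(E+\delta)\qquad\text{for all }E\in I_\delta .
\end{equation}
Hence $|\int f\,d\mu-\int f\,d\mu_c|\le2\delta\,\mu_c(I)\|f'\|_\infty$ for Lipschitz $f$ supported in $I_\delta$.
\item[(c)] Let $E_1<E_2$ and $\Delta\ge2\delta$, and suppose $(E_i-\Delta,E_i+\Delta)\subset I\setminus\spec H_c$ for $i=1,2$. Let $k$ be the number of bands of $H_c$ between $E_1$ and $E_2$. Then $E_1,E_2\notin\spec H$, and
\[
\mu([E_1,E_2])=\frac k{|\Gamma_{\rm M}|},\qquad\big\|1_{[E_1,E_2]}(H)-\U1_{[E_1,E_2]}(H_c)\U^*\big\|\le\frac\delta\Delta .
\]
\item[(d)] For $u\in\Ran\sP$ and $t\in\RR$, we have $\|e^{-itH}\Sa u-\Sa e^{-itH_c}u\|\le(2+|t|)\delta\|u\|$.
\end{enumerate}
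\end{proposition}
\begin{proof}See Appendix \ref{app:cons}.\end{proof}

To state the main result, put
\[
\ell=\min_\nu\dist(W_\nu,\partial U_\nu),\qquad\omega(s)=\max_\nu\sum_G\sup_{U_\nu}|t_G|\,(e^{s|G|}-1).
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:hop} and \ref{as:wells} hold, and fix $0<s<\gamma'$. There are $\theta_0,C>0$ such that, if $0<\theta\le\theta_0$ and $\omega(s)\le d/2$, then the model \eqref{exact} represents $H$ on $I$ with error
\[
\delta=Ce^{-s\ell/\theta}.
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

By \eqref{tG}, $\omega(s)\le Cws$ for $s\le\gamma'/2$. So some $s>0$ is admissible however strong the coupling is. Polynomial coefficients are available in the same generality. Indeed, keep only $|G|\le n$, and replace the analytic functions $\tilde h_j,t_G$ by their Chebyshev approximations of degree $n$ on a square containing $U_\nu$. This changes $H_\nu$ by $O(e^{-cn})$ in norm.

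Some condition on the window is necessary. If $I$ contains $\spec H$ with a margin of $5\delta$, then Proposition \ref{prop:cons}(c) gives $4/|\Gamma|=k/|\Gamma_{\rm M}|$. This is impossible unless $4/\vartheta^2$ is an integer.

Near the Dirac energy we use the conical band structure, as does the proof in \cite{QWM}. It holds for the nearest-neighbor model.

\begin{assumption}\label{as:cone}
We have $\tilde h(\pm K)=0$, and $|\tilde h(k)e|\ge v_0\dist(k,\mathcal D)|e|$ for some $v_0>0$ and all $k\in\RR^2$, $e\in\C^2$.
\end{assumption}

\begin{corollary}\label{cor:sharp}
Let Assumptions \ref{as:hop} and \ref{as:cone} hold, and fix $\epsilon>0$. There are discs $U_\pm$ centered at $\pm K$ and $\Sigma,w_0,\theta_0>0$ such that, for $w\le w_0$ and $\theta\le\theta_0$, the model \eqref{exact} represents $H$ on $(-\Sigma,\Sigma)$ with error $e^{-(\gamma'|K|-\epsilon)/\theta}$.
\end{corollary}
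\begin{proof}
Let $W_\pm$ and $U_\pm$ be the discs about $\pm K$ of radii $\rho$ and $|K|-2\rho$. Put $\Sigma=d=v_0\rho/5$ and $s=\gamma'-\rho$. For small $w$, Assumption \ref{as:wells} holds and $\omega(s)\le d/2$. Since $\ell=|K|-3\rho$, it remains to take $\rho$ small.
\end{proof}

\subsection{Taylor expansion}
We recall the $(\fm,\fn,\tau)$ model of \cite{QWM}, for $\fm\ge1$, $\fn\ge0$, $\tau\ge1$. Let $\nu=\pm$. Let $P_j^\fm$ be the Taylor polynomial of degree $\fm$ of $\tilde h_j$ at $\nu K_j$. Let $T_G^\fn$ be the Taylor polynomial of degree $\fn$ of $t_G$ at $\nu K_1$. Let $d_\tau$ be the $(\tau+1)$-th smallest value of $|K+G|$. Take a smooth cutoff $0\le\chi\le1$ that equals $1$ for $|\xi|\le r$ and $0$ for $|\xi|\ge r_0$. The model is $H_c=H_+\oplus H_-$, where $H_\nu=\mathsf H[a,b]$ with
\begin{equation}\label{taylor}
\begin{aligned}
a_j(\nu K_j+\xi)&=P_j^1(\xi)+(P_j^\fm-P_j^1)(\chi(\xi)\xi),\\
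b_G(\nu K_1+\xi)&=1_{\{|\nu K+G|<d_\tau\}}\,T_G^\fn(\chi(\xi)\xi).
\end{aligned}
\end{equation}
The choice $(1,0,1)$ is the BM model.

\begin{theorem}\label{thm:taylor}
Let Assumptions \ref{as:hop} and \ref{as:cone} hold, and fix $0<\varrho<\gamma$ and $0<\gamma_h<\gamma'$. There are $r_0,\Sigma_0,c,C>0$, independent of $\fm,\fn,\tau,r,\chi$, with the following property. If $w+\theta\le\Sigma\le\Sigma_0$, then the model \eqref{taylor} represents $H$ on $(-\Sigma,\Sigma)$ with error
\begin{equation}\label{deltaT}
\delta=C\Big(\lambda_\fm^{\fm+1}+w\lambda_\fn^{\fn+1}+we^{-\gamma_hd_\tau}+\Sigma^2e^{-c(r-C\Sigma)_+/\theta}\Big),
\end{equation}
where $\lambda_k=\varrho^{-1}\min\{r,\,C(\Sigma+k\theta)\}\le\frac12$. If also $\delta<\Sigma/4$, $|E|\le\Sigma/2$ and $\varepsilon\le1$, then
\begin{equation}\label{gauss}
\Big|\int\delta_\varepsilon(E-\lambda)\,d(\mu-\mu_c)(\lambda)\Big|\le C\Sigma^2\varepsilon^{-2}\delta+C\varepsilon^{-1}e^{-\Sigma^2/64\varepsilon^2}.
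\end{equation}
\end{theorem}
\begin{proof}See Appendix \ref{app:taylor}.\end{proof}

Estimate \eqref{gauss} is the counterpart of \eqref{old}. Its constants are uniform in $\theta$ and $\tau$, and the factor $\varepsilon^{-4}$ is gone. In the BM scaling $w,\Sigma=O(\theta)$, with $r,\fm,\fn$ fixed, \eqref{deltaT} reads
\[
\delta=O(\theta^{\fm+1}+\theta^{\fn+2}+\theta e^{-\gamma_hd_\tau}).
\]

\section{Optimality}

The \emph{simplified TBG} has nearest-neighbor layers and
\[
h^{12}_{\sigma\sigma'}(x)=we^{-\beta\sqrt{|x|^2+z^2}}
\]
for fixed $\beta,z>0$. It satisfies Assumption \ref{as:hop} with $\gamma'=z$ and with $w$ replaced by $Cw$; see \eqref{hhat}.

Let $\mathcal P_\pm$ project onto the Bloch momenta within $|K|/3$ of $\pm K_j+\R_j^*$ in each layer $j$. We call a bounded self-adjoint operator $H'$ on $\ell^2(\Omega)$ \emph{$c$-valley-conserving} if it commutes with orthogonal projections $Q_+,Q_-,Q_0$ of sum $1$ such that
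\[
\|(1-\mathcal P_\pm)Q_\pm\|\le c,\qquad\spec(H'|_{\Ran Q_0})\cap(-\theta/c,\theta/c)=\emptyset .
\]
No periodicity or other structure is required of $H'$.

\begin{theorem}\label{thm:lower}
Consider the simplified TBG, and put $\st=w\theta^2e^{-z|K|/\theta}$. For every $\alpha_0>0$ there are $c,\theta_0>0$ such that the following hold for all incommensurate $\theta\le\theta_0$ and all $0<w\le\alpha_0\theta$.
\begin{enumerate}
\item[(i)] Every $c$-valley-conserving $H'$ satisfies $\|H-H'\|\ge c\,\st$.
\item[(ii)] There are a unit vector $\Psi$ and a time $0<T\le1/\st$ such that $\|H\Psi\|\le\theta/c$, $\|(1-\mathcal P_+)\Psi\|\le\theta$, and $\|\mathcal P_-e^{-iTH}\Psi\|\ge c$.
\end{enumerate}
Consequently, for $w=\alpha\theta$ with any fixed $0<\alpha\le\alpha_0$, the distance $\delta_*(\theta)$ from $H$ to the $c$-valley-conserving operators satisfies
\[
\theta\log\delta_*(\theta)\to-z|K|\qquad\text{as }\theta\to0\text{ through incommensurate angles.}
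\]
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

Theorem \ref{thm:lower} concerns the operator norm and the dynamics. For the integrated DoS we prove optimality only within the class of Assumption \ref{as:hop}, using hopping functions built for the purpose.

\begin{proposition}\label{prop:gap}
Take nearest-neighbor layers, and fix $\gamma,\gamma',\epsilon$ and $0<w\le w_0$ as in Corollary \ref{cor:sharp}. There are incommensurate angles $\theta\to0$, and for each of them an $h^{12}$ satisfying Assumption \ref{as:hop}, such that \eqref{ids} fails for the model of Corollary \ref{cor:sharp} whenever $\delta\le cwe^{-\gamma'|K|/\theta}$.
\end{proposition}
\begin{proof}See Appendix \ref{app:gap}.\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:cons}}\label{app:cons}

Put $H'=\U H_c\U^*\oplus H^\perp$. Its spectrum in $I$ is that of $H_c$, which gives (a). Part (d) follows from Duhamel's formula and $\|\U-V\|\le\|V^*V-1\|\le\delta$. The projection bound in (c) is the $\sin\theta$ theorem of Davis and Kahan \cite{DK}, applied to $H$ and $H'$. The count in (c) follows from \eqref{ids}.

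We prove (b) by a Szeg\H o-type argument, as in \cite{Ar}. Let $\Pi_L$ act on $\ell^2(\Omega)$, and on the continuum in position space. Call a bounded operator $Y$ between these spaces \emph{local} if $\|\Pi_LY-Y\Pi_L\|_{\rm HS}=o(L)$. Sums, products and adjoints of local operators are local. On $\ell^2(\Omega)$ so are norm limits, because there $\|\Pi_L\|_{\rm HS}=O(L)$. An operator with kernel $O(e^{-c|x-y|})$ is local. In particular $H$ and $\Sa\langle D\rangle^{-4}$ are local.

Let $g$ be a bounded Borel function supported in $I^+$, and put $Z=\langle D\rangle^4g(H_c)$. This operator commutes with moir\'e translations. Also $1_{\Gamma_{\rm M}}Z=1_{\Gamma_{\rm M}}\langle D\rangle^{-2}\cdot\langle D\rangle^6g(H_c)$ is Hilbert--Schmidt. Hence
\[
\|[\Pi_L,Z]\|_{\rm HS}^2=\int_{\Gamma_{\rm M}}\int_{\RR^2}|Z(x,y)|_{\rm HS}^2\,n_L(x,y)\,dy\,dx,
\]
where $n_L(x,y)$ counts the moir\'e translates of the pair $(x,y)$ that are separated by the circle of radius $L$. We have $n_L=O(L^2)$ uniformly and $n_L=O(L)$ pointwise. By dominated convergence $Z$ is local, and therefore so is $\Sa g(H_c)$.

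Let $\varphi$ be continuous with $\varphi(x)=x^{-1/2}$ on $[\frac12,\frac32]$. Then $\U g(H_c)=\varphi(VV^*)\Sa g(H_c)$ is local. It follows that $H'$ is local.

Pass to a subsequence of the radii defining $\mu$ along which the DoS $\mu'$ of $H'$ also exists. Let $Y$ be local and self-adjoint on $\ell^2(\Omega)$, and let $Y_L$ be its compression to $\Ran\Pi_L$. Then $\Tr f(Y_L)-\Tr\Pi_Lf(Y)=o(L^2)$ for polynomials $f$, and hence for continuous $f$. Weyl's inequality for the matrices $H_L$ and $H'_L$ now gives
\[
\mu'((-\infty,E-\delta])\le N(E)\le\mu'((-\infty,E+\delta]).
\]
For real $g\in C_c(I)$, the local operator $Y=\U g(H_c)$ satisfies $YY^*=g(H')^2$ and $Y^*Y=g(H_c)^2$. Since $\|\Pi_LY\|_{\rm HS}=\|Y\Pi_L\|_{\rm HS}+o(L)$, we get $\int g^2d\mu'=\int g^2d\mu_c$. Thus $\mu'=\mu_c$ on $I$, which proves \eqref{ids}. The bound for Lipschitz $f$ follows on integrating by parts. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

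The first three lemmas are also used in Appendix \ref{app:taylor}.

\begin{lemma}\label{lem:cauchy}
For each $\varrho<\gamma$ there is $c_\varrho>0$ such that $|\hat h^{12}(\xi+\lambda e)|\le Cwe^{-c_\varrho|\xi|}$ for all $\xi\in\RR^2$, real unit vectors $e$, and complex $|\lambda|\le\varrho$. In particular, $|\nabla\hat h^{12}(\xi)|\le Cwe^{-c|\xi|}$.
\end{lemma}
\begin{proof}
The function $e^{-\lambda^2}\hat h^{12}(\xi+\lambda e)$ is holomorphic and $O(w)$ for $|\operatorname{Im}\lambda|\le(\varrho+\gamma)/2$. On the real axis it is $O(we^{-\gamma'|\xi|})$. Apply the three lines theorem.
\end{proof}

Given bounded open sets $W_\nu$ and a fixed $s>0$, define the weights
\[
\phi_\nu(q)=s\dist(q,W_\nu)/\vartheta,\qquad\text{so that}\qquad|\phi_\nu(q)-\phi_\nu(q-\GM)|\le s|G| .
\]
We always take $\theta$ so small that $s/\vartheta\ge\gamma'+2$.

\begin{lemma}\label{lem:decay}
Let $H_\nu=\mathsf H[a,b]$ and $I^+=[E_0-\Sigma^+,E_0+\Sigma^+]$. Suppose that $\|(H_\nu-E_0)u\|\ge(\Sigma^++d)\|u\|$ for all $u$ in the domain that vanish on $W_\nu$. Suppose also that $\sum_G\|b_G\|_\infty(e^{s|G|}-1)\le d/2$. Then $\|e^{\phi_\nu}1_{I^+}(H_\nu)\|\le2$.
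\end{lemma}
\begin{proof}
Let $P=1_{I^+}(H_\nu)$, $\phi=\min\{\phi_\nu,n\}$ and $X=(e^\phi-1)P$. Functions in the range of $X$ vanish on $W_\nu$, and $\|[H_\nu,e^\phi]e^{-\phi}\|\le d/2$. The identity
\[
(H_\nu-E_0)X=X(H_\nu-E_0)P+[H_\nu,e^\phi]P
\]
therefore gives $(\Sigma^++d)\|X\|\le\Sigma^+\|X\|+\frac d2(\|X\|+1)$. So $\|X\|\le1$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:alt}
Let $H_\nu=\mathsf H[a^\nu,b^\nu]$ satisfy $\|e^{\phi_\nu}1_{I^+}(H_\nu)\|\le2$ for each $\nu$. Put
\begin{align*}
\mathfrak r&=\max_{\nu,j}\Big(\sup_q\jq^2e^{-\phi_\nu}|\tilde h_j-a_j^\nu|+\sum_Ge^{s|G|}\sup_q\jq^2e^{-\phi_\nu}|t_G-b_G^\nu|\Big),\\
\mathfrak o&=\sum_{j,\nu}\ \sum_{(\nu',G)\ne(\nu,0)}e^{-s\dist(W_\nu,\,W_{\nu'}+R_jG)/\vartheta}.
\end{align*}
Then
\begin{equation}\label{res}
\|\jq^2(\bH-H_\nu)e^{-\phi_\nu}\|\le C\mathfrak r .
\end{equation}
Let $\delta=C(\mathfrak r+\mathfrak o)$ with $C$ large, and suppose $\delta\le\frac12$. Then either $H_c$ represents $H$ on $I$ with error $\delta$, or there are $E\in I$ and a unit vector $v\perp\Ran V$ with $\|(H-E)v\|\le\delta$.
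\end{lemma}
\begin{proof}
We bound \eqref{res} term by term in \eqref{form}. In the first line we use $e^{-\phi_\nu(q-\GM)}\le e^{s|G|}e^{-\phi_\nu(q)}$. In the second we use $\langle q-\GM\rangle^2\le Ce^{s|G|}\jq^2$.

By Lemma \ref{lem:S}, $HV-VH_c=\Sa(\bH-H_c)\sP$, which has norm at most $C\mathfrak r$. Also $\|\Sa u\|^2-\|u\|^2$ is a sum of overlap integrals between $u_{\nu,j}$ and the translates $u_{\nu',j}(\cdot-R_jG)$ with $(\nu',G)\ne(\nu,0)$. The weights give $\|V^*V-1\|\le C\mathfrak o$. Hence $\|\U-V\|\le C\mathfrak o$, and $\|H\U-\U H_c\|\le\delta/2$.

With $Q=1-\U\U^*$ we have
\[
H-\U H_c\U^*-QHQ=(H\U-\U H_c)\U^*+\U\U^*HQ,\qquad\U^*HQ=(H\U-\U H_c)^*Q .
\]
So this difference has norm at most $\delta$. Finally, suppose $E\in I\cap\spec H^\perp$. Choose a unit vector $v\in\Ran Q$ with $\|(H^\perp-E)v\|\le\delta/2$. Then $\|(H-E)v\|\le\delta$.
\end{proof}

To exclude the second alternative we use the following remark. Let $u$ be supported in a fixed disc, with $\|u\|\le C$. Then $\|\jq^4(u-\sP u)\|\le C$. By Lemma \ref{lem:S} and Cauchy--Schwarz, every unit vector $v\perp\Ran V$ satisfies
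\begin{equation}\label{test}
|\langle v,\Sa u\rangle|=|\langle v,\Sa(u-\sP u)\rangle|\le C\|u-\sP u\|^{1/2}.
\end{equation}

From now on Assumption \ref{as:wells} holds and $H_\nu$ is given by \eqref{exact}.

\begin{lemma}\label{lem:garding}
Let either $Y=H_\nu$ and $F=\RR^2\setminus W_\nu$, or $Y=\bH$ and $F$ be a fixed bounded set outside the wells. Then for small $\theta$, every $u$ vanishing outside $F$ satisfies $\|(Y-E_0)u\|\ge(\Sigma+2d)\|u\|$.
\end{lemma}
\begin{proof}
Let $\pi=\pi_\nu$ in the first case and $\pi={\rm id}$ in the second. Then $\pi(F)$ is bounded and lies outside the wells. Write $Yu(q)=\sum_GY_G(q)u(q-\GM)$ with $4\times4$ matrices $Y_G$. By Lemma \ref{lem:cauchy},
\[
|Y_G(q)-\mathcal H_G(\pi k)|\le C\sqrt\theta\,e^{-c|G|}\qquad\text{for }k\in F,\ |q-k|\le C\sqrt\theta .
\]
In position space, the frozen operator $Y^ku=\sum_G\mathcal H_G(\pi k)u(\cdot-\GM)$ is multiplication by $\mathcal H(\pi k,\vartheta J^Tx)$. Hence $\|(Y^k-E_0)u\|\ge(\Sigma+3d)\|u\|$.

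Take a partition of unity $\sum_l\zeta_l^2=1$ on the scale $\sqrt\theta$, so that $\sum_l|\zeta_l(q)-\zeta_l(q')|^2\le C|q-q'|^2/\theta$. Keep the indices $l$ for which $\operatorname{supp}\zeta_l$ contains a point $k_l\in F$. Then
\[
(\zeta_lYu-Y^{k_l}\zeta_lu)(q)=\sum_G\Big[\zeta_l(q)\big(Y_G(q)-\mathcal H_G(\pi k_l)\big)+\big(\zeta_l(q)-\zeta_l(q-\GM)\big)\mathcal H_G(\pi k_l)\Big]u(q-\GM).
\]
Since $|\GM|\le\theta|G|$, this has norm at most $C\sqrt\theta\|u\|$ in $\ell^2_lL^2_q$. Therefore
\[
\|(Y-E_0)u\|\ge\Big(\sum_l\|\zeta_l(Y-E_0)u\|^2\Big)^{1/2}\ge(\Sigma+3d-C\sqrt\theta)\|u\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Sigma^+=\Sigma+d$. Lemmas \ref{lem:garding} and \ref{lem:decay} give the hypothesis of Lemma \ref{lem:alt}. The coefficients of $\bH-H_\nu$ vanish on $U_\nu$, and $\dist(q,W_\nu)\ge\ell$ outside $U_\nu$. So \eqref{tG} and $s<\gamma'$ give $\mathfrak r\le Ce^{-s\ell/\vartheta}$. For $(\nu',G)\ne(\nu,0)$ we have
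\[
\dist(W_\nu,W_{\nu'}+R_jG)\ge\max\{\ell-\theta|G|,\ |G|-C\},
\]
so $\mathfrak o\le Ce^{-s\ell/\vartheta}$ as well. Since $\vartheta\le\theta$, it remains to exclude the second alternative of Lemma \ref{lem:alt}.

Let $E$ and $v$ be as in that alternative, and view $v$ as a quasi-periodic function on $\RR^2$. Let $\zeta$ be a fixed Lipschitz function with compact support. By \eqref{tG}, $\|[\bH,\zeta]v\|\le C\theta$. Hence, as $\theta\to0$,
\begin{equation}\label{cut}
\|(\bH-E)\zeta v\|=o(1).
\end{equation}
We choose such functions with values in $[0,1]$ as follows. The function $\zeta_\nu$ equals $1$ within distance $\ell/4$ of $W_\nu$ and vanishes beyond distance $\ell/3$. The function $\zeta_0$ vanishes on the wells. It equals $1$ at all points of a large disc that are at least $\ell/8$ away from them.

By \eqref{cut} and Lemma \ref{lem:garding}, $\|\zeta_0v\|=o(1)$. For small $\theta$, each point of the unit cell of $\R_j^*$ where $\zeta_0\neq1$ is congruent modulo $\R_j^*$ to a point where some $\zeta_\nu$ equals $1$. So $u=(\zeta_\nu v)_\nu$ satisfies
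\[
\langle v,\Sa u\rangle=\sum_\nu\int\zeta_\nu|v|^2\ge1-o(1).
\]
On the other hand, $\|e^{\phi_\nu}u_\nu\|\le Ce^{s\ell/3\vartheta}$. Thus \eqref{res} and \eqref{cut} give $\|(H_c-E)u\|=o(1)$. Since $E$ is at distance at least $d$ from the complement of $I^+$, we get $\|u-\sP u\|=o(1)$. This contradicts \eqref{test}.
\end{proof}

\section{Proof of Theorem \ref{thm:taylor}}\label{app:taylor}

\emph{The coefficients.} Apply Cauchy's estimates along real directions, using Lemma \ref{lem:cauchy}. For $|\xi|\le\varrho/2$ and all orders, they give
\begin{equation}\label{rem}
\begin{aligned}
|\tilde h_j(\nu K_j+\xi)-P_j^\fm(\xi)|&\le C(|\xi|/\varrho)^{\fm+1},\\
|t_G(\nu K_1+\xi)-T_G^\fn(\xi)|&\le Cwe^{-c_\varrho|G|}(|\xi|/\varrho)^{\fn+1}.
\end{aligned}
\end{equation}
In particular $|P_j^\fm-P_j^1|\le C|\xi|^2$ there, uniformly in $\fm$. By Assumption \ref{as:cone} we can choose $r_0\le\varrho/2$ so that
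\begin{equation}\label{ell}
\tfrac12v_0|\xi||e|\le|a_j(\nu K_j+\xi)e|\le C|\xi||e|,\qquad\|b_G\|_\infty\le Cwe^{-c_\varrho|G|}
\end{equation}
for all $\xi\in\RR^2$. We may assume $c_\varrho\le\gamma'$. For all $\xi$ and all retained $G$ we also have
\begin{equation}\label{crude}
|\tilde h_j-a_j|(\nu K_j+\xi)\le C|\xi|^2,\qquad|t_G-b_G|(\nu K_1+\xi)\le Cw|\xi|e^{\gamma'|\xi|-c_\varrho|G|}.
\end{equation}

\emph{Decay.} Let $s=\frac12\min\{c_\varrho,\gamma'-\gamma_h\}$. We will choose a large constant $M$, and then $\Sigma_0$ small depending on $M$. Constants written $C'$ do not depend on $M$. Put $E_0=0$ and $\Sigma^+=d=M\Sigma$. Let $W_\nu$ be the disc of radius $\rho=C'M\Sigma$ about $\nu K$. By \eqref{ell} and $w+\theta\le\Sigma$, Lemma \ref{lem:decay} applies when $C'$ and $M$ are large.

\emph{The error.} Write $q=\nu K_j+\xi$. Then $\phi_\nu(q)\ge s(|\xi|-2\rho)_+/\vartheta$, so
\[
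|\xi|^ke^{-\phi_\nu}\le(2\rho+k\vartheta/s)^k .
\]
We estimate $\mathfrak r$ in three parts.
\begin{itemize}
\item For $|\xi|\le r$ we use \eqref{rem}. This gives the first two terms of \eqref{deltaT}.
\item For $|\xi|>r$ we use \eqref{crude}. Half of the weight absorbs $\jq^2e^{\gamma'|\xi|}$ and bounds $|\xi|^k$ by $C\Sigma^k$ for $k=1,2$. The other half is at most $e^{-s(r-2\rho)_+/2\vartheta}$. This gives the last term.
\item For discarded $G$ we use \eqref{tG}. These contribute at most $Cw\sum_{|\nu K+G|\ge d_\tau}e^{(s-\gamma')|G|}\le Cwe^{-\gamma_hd_\tau}$.
\end{itemize}
The wells are at least $|K|/2$ apart. So $\mathfrak o\le Ce^{-s|K|/2\theta}$, which is absorbed in the last term when $c$ is small. Thus the number $\delta$ of Lemma \ref{lem:alt} is bounded by \eqref{deltaT}. Using only \eqref{tG}, \eqref{ell} and the first bound in \eqref{crude}, we also find that this number is at most $C'(w+\rho^2+\mathfrak o)\le C'\Sigma$.

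\emph{The second alternative.} Suppose it holds. Then $\|Hv\|\le C'\Sigma$. The interlayer part has norm at most $C'\Sigma$, so Assumption \ref{as:cone} gives $\|\dist(q,R_j\mathcal D)v_j\|\le C'\Sigma$. Let $u_{\nu,j}$ be the restriction of $v_j$ to the disc of radius $|K|/3$ about $\nu K_j$. Then
\[
\langle v,\Sa u\rangle=\|u\|^2\ge1-C'\Sigma^2,\qquad\|H_cu\|\le C'\Sigma,
\]
where the second bound uses \eqref{ell}. Hence $\|u-\sP u\|\le C'/M$. For large $M$ this contradicts \eqref{test}, whose constant is independent of $M$ once $\rho\le1$.

\emph{Proof of \eqref{gauss}.} By \eqref{ell} and the min-max principle, $\mu_c([-\lambda,\lambda])\le C(\lambda+\Sigma)^2$ for all $\lambda>0$. Apply Proposition \ref{prop:cons}(b) to $f(\lambda)=(\delta_\varepsilon(E-\lambda)-\delta_\varepsilon(\Sigma/4))_+$. This gives the first term. The remainder $\delta_\varepsilon(E-\lambda)-f(\lambda)$ is at most $(\delta_\varepsilon(\Sigma/4)\delta_\varepsilon(E-\lambda))^{1/2}$. Integrating this against $\mu+\mu_c$ gives the second term. \qed

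\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

In this appendix $\hat h$ is the Fourier transform of $e^{-\beta\sqrt{|x|^2+z^2}}$. Explicitly (see \cite{QWM}),
\begin{equation}\label{hhat}
\hat h(\xi)=2\pi\beta\,\frac{(1+z\varsigma)e^{-z\varsigma}}{\varsigma^3},\qquad\varsigma=\sqrt{|\xi|^2+\beta^2}.
\end{equation}
Thus $\hat h(\xi)\sim2\pi\beta z|\xi|^{-2}e^{-z|\xi|}$ at infinity. Put
\[
m(x)=\langle x\rangle^{-2}e^{-z|x|},\qquad y=(0,-z),\qquad\bar m(x)=e^{y\cdot x}m(x).
\]
Then $\hat h\asymp m$. Uniformly over rotated translates of $\R^*$, we have
\begin{equation}\label{conv}
\sum_x\langle x\rangle^{1/5}\bar m(x)\le C,\qquad\sum_{x'}m(x-x')m(x'-x'')\le Cm(x-x'').
\end{equation}
The first bound holds because the mean of $e^{y\cdot x-z|x|}$ over the circle of radius $R$ is $O(R^{-1/2})$. For the second, rotate $x-x''$ to point along $y$. The summand becomes $e^{-z|x-x''|}\bar m(x-x')\bar m(x'-x'')$, and one of the last two factors is $O(\langle x-x''\rangle^{-2})$.

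Iterating the second bound gives the following decay principle.
\begin{quote}
(D) Let $\|\psi\|_{\ell^2}\le1$. Suppose that $|\psi(x)|\le\epsilon_0\sum_{x'}m(x-x')|\psi(x')|$ whenever $|x-x_0|>\rho$, where $\epsilon_0$ is a small constant. Then $|\psi(x)|\le C_\rho\,m(x-x_0)$.
\end{quote}

The first lemma will show that the tunneling amplitude is nonzero for some band. For $\eta\in\RR^2$, put $L_\eta u=\sum_{x\in\R^*}e^{(y+i\eta)\cdot x}u(x)$.

\begin{lemma}\label{lem:heat}
Let $H_*=\sD(x)+\V_*$ act on $\ell^2(\R^*;\C^4)$. Here $\sD(x)$ is a Hermitian matrix, linear in $x$, with $\sD(x)^2=|x|^2$, and $\V_*$ is a self-adjoint convolution with kernel $O(m)$. Let $Q$ be any $4\times4$ matrix, and put
\begin{equation}\label{bform}
\fb(u)=|L_0u|^2+2\operatorname{Re}\langle L_{\tau_B}u,QL_{-\tau_B}u\rangle .
\end{equation}
Then the form $\fb$ has positive trace on some eigenspace of $H_*$.
\end{lemma}
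\begin{proof}
The operator $H_*$ has compact resolvent. By (D) its eigenfunctions are $O(m)$, so $L_\eta$ is defined on them. Let $u$ be a unit vector that is a finite combination of eigenfunctions. For small $s>0$ and $0\le\lambda\le1$, put
\[
f_\lambda=e^{-\lambda z^2/2s}e^{\lambda y\cdot x}e^{-\lambda sH_*^2/2}u,\qquad\V_\lambda=e^{\lambda y\cdot x}\V_*e^{-\lambda y\cdot x},\qquad\sD'=\sD(x-y/s).
\]
The kernel of $\V_\lambda$ is $O(m+\bar m)$. The function $f_\lambda$ decays exponentially for $\lambda<1$, and it is continuous in $\ell^1$ up to $\lambda=1$. With $\{\cdot,\cdot\}$ the anticommutator, it satisfies
\begin{equation}\label{evol}
\partial_\lambda f=-\tfrac s2\sD'^2f-\tfrac12\{\sD(y),\V_\lambda\}f-\tfrac s2\big(\{\sD',\V_\lambda\}+\V_\lambda^2\big)f .
\end{equation}

\emph{A priori bounds.} From \eqref{evol}, $\partial_\lambda\|f\|^2\le-\frac s2\|\sD'f\|^2+C\|f\|^2$. Hence
\begin{equation}\label{energy}
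\sup_\lambda\|f_\lambda\|^2+s\int_0^1\|\sD'f_\lambda\|^2d\lambda\le C .
\end{equation}
In particular, $\|e^{y\cdot x}e^{-sH_*^2/2}\|\le Ce^{z^2/2s}$. Using this with $s-s^2$ in place of $s$, we get
\[
\|e^{y\cdot x}H_*^ke^{-sH_*^2/2}\|\le Cs^{-k}e^{z^2/2s},\qquad k\le2 .
\]
By \eqref{conv}, $\V_1$ is bounded in the norm $\|\langle x\rangle^{1/5}\cdot\|$. Applying the identity $\sD(x)e^{y\cdot x}=e^{y\cdot x}H_*-\V_1e^{y\cdot x}$ twice, we obtain
\begin{equation}\label{tail}
\|\langle x\rangle^{6/5}f_1\|\le Cs^{-2}.
\end{equation}

\emph{Testing against a Gaussian.} Put $\epsilon=s^{60}$ and $s_\lambda=s(1+\epsilon-\lambda)$, and define
\[
g_\lambda(x)=e^{-s_\lambda|x-y/s|^2/2},\qquad F(\lambda)=\sum_xg_\lambda(x)e^{i\eta\cdot x}f_\lambda(x).
\]
The Gaussian satisfies
\[
\|g_\lambda\|\le Cs_\lambda^{-1/2},\qquad\||x-y/s|g_\lambda\|\le Cs_\lambda^{-1},\qquad\|g_\lambda(\cdot+x')-g_\lambda\|\le C\min\{s_\lambda^{-1/2},|x'|\}.
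\]
We differentiate $F$ using \eqref{evol}. The first term of \eqref{evol} cancels against $\partial_\lambda g_\lambda$. In the second term we replace $\V_\lambda$ by the matrix $\hat\V_\lambda=\sum_{x'}\V_\lambda(x')e^{i\eta\cdot x'}$. By \eqref{conv}, this costs $O(s_\lambda^{-2/5})$. The third term contributes $O(s/s_\lambda+s\|\sD'f_\lambda\|^2)$, whose integral is $O(\log(1/\epsilon))$ by \eqref{energy}. Thus
\[
F'=-\tfrac12\{\sD(y),\hat\V_\lambda\}F+\mathcal E,\qquad\int_0^1|\mathcal E|\,d\lambda\le Cs^{-2/5}.
\]
It follows that $F(1)=M_\eta F(0)+O(s^{-2/5})$. Here $M_\eta$ is the propagator of a linear differential equation that does not involve $s$, so it is a fixed invertible matrix.

Next, $1-g_1\le C\epsilon^{1/20}s^{-1}\langle x\rangle^{1/10}$ and $\langle x\rangle^{-11/10}\in\ell^2$. So \eqref{tail} gives $F(1)=\sum_xe^{i\eta\cdot x}f_1(x)+O(1)$. We conclude that $T_\eta=e^{-z^2/2s}L_\eta e^{-sH_*^2/2}$ extends to a bounded operator $\ell^2\to\C^4$, with
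\[
T_\eta u=M_\eta\sum_xg_0(x)e^{i\eta\cdot x}u(x)+O(s^{-2/5})\|u\| .
\]

\emph{The trace.} We have $\sum_xg_0^2\asymp1/s$. Since $2\tau_B\notin\R$, Poisson summation gives $\sum_xg_0^2e^{-2i\tau_B\cdot x}=o(1/s)$. Hence $\Tr T_0T_0^*\ge c/s$, while $T_{-\tau_B}T_{\tau_B}^*=o(1/s)$. Let $(u_n)$ be an orthonormal eigenbasis with eigenvalues $E_n$. For small $s$,
\[
e^{-z^2/s}\sum_ne^{-sE_n^2}\fb(u_n)=\Tr T_0T_0^*+2\operatorname{Re}\Tr(QT_{-\tau_B}T_{\tau_B}^*)>0 .
\]
The series converges absolutely, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pair}
There is $0<c_1\le1$ such that, for all small incommensurate $\theta$ and all $0<w\le\alpha_0\theta$, there are $|E|\le\theta/c_1$ and unit vectors $\Psi_\pm$ with
\[
\|(1-\mathcal P_\pm)\Psi_\pm\|\le\theta,\qquad\|(H-E)\Psi_\pm\|\le\st/c_1,\qquad|\langle\Psi_-,(H-E)\Psi_+\rangle|\ge c_1\st .
\]
\end{lemma}
\begin{proof}
It suffices to show that every sequence of pairs $(\theta,w)$ with $\theta\to0$ has a subsequence along which the conclusion holds with some fixed $c_1$. We pass to subsequences without further comment, and we assume that $w/\theta$ converges.

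\emph{Step 1: a mirror-symmetric fiber.} For an integer $n$, let
\begin{equation}\label{kappa}
\kappa=|K|\big(-\tfrac12,\sqrt3(n+\tfrac12)\big)\in K+\R^* .
\end{equation}
Choose $n\in3\mathbb Z$ so that the first component of $R_1\kappa$ is $O(\theta)$. Let $\xi$ be the projection of $R_1\kappa$ onto the second axis. Then $p=\xi-R_1\kappa=O(\theta)$, and we may assume that $p/\theta$ converges. Also $|\xi|=|K|/\theta+O(1)$, so $wm(\xi)\asymp\st$.

Let $\eH$ be the restriction of $\bH$ to the coset $\xi+\R^*_{\rm M}$. It acts on sites $(j,G)$, which carry the diagonal entries $\tilde h_j(\xi+\GM)$. Give $(1,G)$ the position $x=\xi/2+R_2G$, and give $(2,G')$ the position $x'=-\xi/2+R_1G'$. The interlayer part $\V$ of $\eH$ then has the entries
\begin{equation}\label{entries}
\V_{(1,G,\sigma),(2,G',\sigma')}=w|\Gamma|^{-1}e^{i(G-G')\cdot(\tau_\sigma-\tau_{\sigma'})}\hat h(x-x').
\end{equation}
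Let $\sR(x_1,x_2)=(x_1,-x_2)$. The \emph{mirror} $(j,G)\mapsto(3-j,\sR G)$ acts on positions by $\sR$. It commutes with $\eH$. For the interlayer part this follows from \eqref{entries} and $\sR\tau_\sigma=-\tau_\sigma$. For the diagonal it follows from $\xi+(\sR G)_{\rm M}=-\sR(\xi+\GM)$ and $\tilde h_2(-\sR q)=\tilde h_1(q)$.

In each layer, the map from position to momentum is a similarity of ratio $\vartheta$. Let $Z_j$ be the preimage of $R_j\mathcal D$. It is a honeycomb with spacing $|K|/\vartheta$. The eigenvalues of the diagonal entry at position $x$ have modulus at least $v_0\vartheta\dist(x,Z_j)$.

Put $x_0=\xi/2$ and $G_*=\kappa-K$. The sites $(1,0)$ and $(2,G_*)$ have positions $x_0$ and $x_0-K_1-p$. Their momenta are $R_1\kappa+p$ and $R_2\kappa+p+K_1-K_2$. So each $Z_j$ has a point $z_j=x_0+O(1)$, and this point lies in the valley $K$.

\emph{Step 2: a quasimode in each valley.} We label the sites relative to this well by writing
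\[
u(x)=(\psi_1(x),\psi_2(G_*+x)),\qquad x\in\R^* .
\]
Since $n\in3\mathbb Z$, the phase $e^{iG_*\cdot\tau_B}$ is constant along the sequence. Hence the entries of $\eH/(v_F\vartheta)$ converge to those of an operator $H_*$ as in Lemma \ref{lem:heat}. By dominated convergence, $\eH u/(v_F\vartheta)\to H_*u$ for finitely supported $u$. Let $\fb$ be the form found in Step 3; its matrix $Q$ depends only on that constant phase. Let $E_*$ be an eigenvalue of $H_*$ on whose eigenspace $\fb$ has positive trace, and let $k$ be its multiplicity.

Fix $\rho$ large compared with $|E_*|+\alpha_0$. For $j=1,2$, delete the sites of layer $j$ within distance $\rho$ of $Z_j\setminus\{z_j\}$. Let $\eH'$ be the compression of $\eH$ to the remaining sites. Apart from the finitely many sites within distance $\rho$ of $z_j$, its diagonal entries have eigenvalues of modulus at least $v_0\vartheta\rho$. So its spectrum near $v_F\vartheta E_*$ is discrete. By (D), its normalized eigenvectors there satisfy
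\begin{equation}\label{ptw}
|\psi(x)|\le Cm(x-x_0),
\end{equation}
where $x$ is the position.

Finitely supported approximations to the eigenfunctions of $H_*$ are quasimodes for $\eH'/(v_F\vartheta)$. So this operator has $k$ orthonormal eigenvectors with eigenvalues tending to $E_*$. By \eqref{ptw} they converge in $\ell^2$ along a subsequence, and the limits form an orthonormal basis of $\ker(H_*-E_*)$. Hence one of them, $\psi_+$, converges to some $u$ with $\fb(u)>0$. Let $E=O(\theta)$ be its eigenvalue for $\eH'$. Extend $\psi_+$ by zero, and let $\psi_-$ be its mirror image.

The residual $(\eH-E)\psi_+$ is supported on the deleted sites. There it is $O(wm(x-x_0))$, by \eqref{conv} and \eqref{ptw}. The points of $Z_j\setminus\{z_j\}$ are $|K|/\vartheta$-separated and at distance at least $|\xi|-C$ from $x_0$. Therefore
\begin{equation}\label{resid}
\|(\eH-E)\psi_\pm\|\le Cwm(\xi).
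\end{equation}

\emph{Step 3: the tunneling amplitude.} Let $\Pi$ project onto the positions with $x_2>0$, and put $\Pi'=1-\Pi$. Since $\|\Pi\psi_-\|+\|\Pi'\psi_+\|=o(1)$, \eqref{resid} gives
\begin{align*}
\langle\psi_-,(\eH-E)\psi_+\rangle&=\langle\psi_-,[\Pi',\eH]\psi_+\rangle+o(\st)\\
&=\langle\psi_-,(\Pi'\V\Pi-\Pi\V\Pi')\psi_+\rangle+o(\st).
\end{align*}
The last inner product is a sum over paths $x_0\to x\to x'\to-x_0$ whose middle step crosses the line $x_2=0$. A path with steps $d_1,d_2,d_3$ contributes at most
\[
Cw\,m(d_1)m(d_2)m(d_3)=Cw\,e^{-z|\xi|}\,\bar m(d_1)\bar m(d_2)\bar m(d_3).
\]
The longest step has $\bar m\le C|\xi|^{-2}$, and $\bar m$ is summable. So the paths with two steps longer than $T$ contribute at most $\epsilon(T)\st$, where $\epsilon(T)\to0$ as $T\to\infty$.

For the remaining paths the crossing condition forces $|d_1|,|d_3|\le T$. Then $x$ and the mirror image of $x'$ are sites of the same layer near $x_0$. Let $e,e'\in\R^*$ be their labels from Step 2. Since $K$ has second component zero, \eqref{hhat} gives
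\[
\hat h(x-x')/\hat h(\xi)\to e^{y\cdot(e+e')}.
\]
If the orbitals at $x$ and $x'$ are $\sigma$ and $\sigma'$, the phase from \eqref{entries} is $e^{-i(e+e')\cdot(\tau_\sigma-\tau_{\sigma'})}$ for layer 1. For layer 2 it is $e^{i(2G_*+e+e')\cdot(\tau_\sigma-\tau_{\sigma'})}$. Let $\theta\to0$ and then $T\to\infty$. We obtain
\[
\langle\psi_-,(\eH-E)\psi_+\rangle=w|\Gamma|^{-1}\hat h(\xi)\,(\fb(u)+o(1)),
\]
where
\[
\fb(u)=|L_0u|^2+2\operatorname{Re}\Big(\overline{(L_{\tau_B}u)_{1A}}(L_{-\tau_B}u)_{1B}+e^{-2iG_*\cdot\tau_B}\,\overline{(L_{\tau_B}u)_{2B}}(L_{-\tau_B}u)_{2A}\Big).
\]
This is of the form \eqref{bform}. Since $\fb(u)>0$, the amplitude has modulus at least $c\,\st$.

\emph{Step 4: wave packets.} Let $\varphi_\epsilon$ be the normalized indicator of the disc of radius $\epsilon$ about $0$. For $\psi\in\ell^1$, put
\[
\mathcal W_\epsilon\psi=\sum_G\Sa\big(\psi(G)\varphi_\epsilon(\cdot-\xi-\GM)\big).
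\]
For small $\epsilon$ we have $\|\mathcal W_\epsilon\psi\|\le\|\psi\|_{\ell^1}$. By incommensurability, the momenta $\xi+\GM$ are distinct modulo $\R_j^*$. As $\epsilon\to0$ with $\theta$ fixed, it follows that
\[
\langle\mathcal W_\epsilon\psi,\mathcal W_\epsilon\psi'\rangle\to\langle\psi,\psi'\rangle,\qquad\|H\mathcal W_\epsilon\psi-\mathcal W_\epsilon\eH\psi\|\to0 .
\]
For finitely supported vectors this uses Lemma \ref{lem:S} and the continuity of the coefficients. The general case follows because $\eH$ is bounded on $\ell^1$.

Let $\Psi_\pm$ be the normalizations of $\mathcal W_\epsilon\psi_\pm$ for small $\epsilon$. Sites within distance $c/\theta$ of $\pm x_0$ have momenta within $|K|/4$ of $\pm K_j+\R_j^*$. So \eqref{ptw} gives $\|(1-\mathcal P_\pm)\Psi_\pm\|\le\theta$. The other two estimates follow from \eqref{resid} and Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
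Take $c$ small compared with $c_1^4$.

(i) We may assume $\|H-H'\|\le\st$. Then $\|(H'-E)\Psi_\pm\|\le2\st/c_1$. Since $|E|\le\theta/2c$, this gives $\|Q_0\Psi_\pm\|=o(1)$. Also $\|Q_\mp\Psi_\pm\|\le c+\theta$. Because $Q_+$ commutes with $H'$,
\[
|\langle\Psi_-,(H'-E)\Psi_+\rangle|\le\big(\|Q_+\Psi_-\|+\|(1-Q_+)\Psi_+\|\big)\frac{2\st}{c_1}\le\frac{c_1\st}2 .
\]
Comparing with Lemma \ref{lem:pair}, we get $\|H-H'\|\ge c_1\st/2$.

(ii) Take $\Psi=\Psi_+$ and $T=c_1^3/\st$. By Taylor's formula and the spectral theorem,
\[
|\langle\Psi_-,e^{-iT(H-E)}\Psi_+\rangle|\ge Tc_1\st-\tfrac12T^2(\st/c_1)^2-2\theta=\tfrac12c_1^4-2\theta .
\]
Hence $\|\mathcal P_-e^{-iTH}\Psi\|\ge\frac12c_1^4-3\theta\ge c$.

For the last assertion, take $H'=\U H_c\U^*\oplus H^\perp$ from Corollary \ref{cor:sharp}. Let $Q_\pm$ project onto the images under $\U$ of the two summands. By Lemma \ref{lem:decay}, $\|(1-\mathcal P_\pm)Q_\pm\|\to0$. So $H'$ is $c$-valley-conserving for small $\theta$, and $\limsup\theta\log\delta_*\le-z|K|+\epsilon$ for every $\epsilon>0$. Part (i) gives the matching lower bound.
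\end{proof}

\section{Proof of Proposition \ref{prop:gap}}\label{app:gap}

First let $\tan(\theta/2)=1/(\sqrt3(2n+1))$ with $n$ large. With $\kappa$ as in \eqref{kappa}, we have
\[
\xi_0:=R_1\kappa=R_2(-\sR\kappa),\qquad|\xi_0|=|K|/\vartheta .
\]
So the points $\pm\xi_0$ represent both Dirac points of both layers. Let $\sD_j^\pm(p)$ be the linearization of $\tilde h_j$ at $\pm\xi_0$. Any two pairs of anticommuting Hermitian involutions of $\C^2$ are unitarily equivalent. Hence there are unitaries $M_\pm$ with $\sD_1^\pm(p)M_\pm=-M_\pm\sD_2^\pm(p)$ for all $p$. Fix a large constant $\Lambda$, and put
\[
\hat h^{12}(\xi)=|\Gamma|\,\sg\sum_\pm M_\pm e^{-\Lambda|\xi\mp\xi_0|^2},\qquad\sg=c'we^{-\gamma'|\xi_0|}.
\]
Assumption \ref{as:hop} holds if the constant $c'$ is small. Now move $\theta$ by at most $\sg^2$ to an incommensurate value. This changes the estimates below by $o(\sg)$.

\emph{The operator $H$ has a gap.} Suppose $\|H\psi\|\le\sg/2$ with $\|\psi\|=1$. Let $P$ project onto the momenta within $\sg^{2/3}$ of $\pm\xi_0$ in each layer. The interlayer part has norm $O(\sg)$. So Assumption \ref{as:cone} gives $\|(1-P)\psi\|\le C\sg^{1/3}$, and hence $\|PHP\psi\|\le(\frac12+o(1))\sg$.

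In \eqref{inter}, the terms with $G\ne0$ contribute at most $\sg/10$ to $PHP$ when $\Lambda$ is large. Up to $o(\sg)$, the rest is multiplication at momentum $\pm\xi_0+p$ by
\[
\begin{pmatrix}\sD_1^\pm(p)&\sg M_\pm\\ \sg M_\pm^*&\sD_2^\pm(p)\end{pmatrix}.
\]
The square of this matrix is $v_F^2|p|^2+\sg^2$. So $\|PHP\psi\|\ge(\frac9{10}-o(1))\sg$, a contradiction. Thus $N$ is constant on $(-\sg/2,\sg/2)$.

\emph{The continuum model has no such gap.} Let $u$ be a unit vector in layer 1, supported within $\sg^2$ of $K_1$. The coefficients of $H_+$ with $|G|\le|\xi_0|/2$ sum to $o(\sg)$. The others sum to $O(\sg)$ and shift momenta by at least $|K|/3$. Hence $H_+u=f+o(\sg)$, where $\|f\|\le C\sg$ and $f$ is supported in layer 2, in a region where $a_2=\tilde h_2\circ\pi_+$ has a bounded inverse. Therefore
\[
\|H_+(u-a_2^{-1}f)\|=o(\sg).
\]
So $H_c$ has spectrum in $(-\sg/12,\sg/12)$, and $\mu_c$ gives this interval positive mass.

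If \eqref{ids} held with $\delta\le\sg/4$, then using it at $E=\pm\sg/3$ would give $N_c(\sg/12)\le N_c(-\sg/12)$. This is a contradiction. Since $\sg\asymp we^{-\gamma'|K|/\theta}$, the proposition follows. \qed

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{Ar} W. Arveson, $C^*$-algebras and numerical linear algebra, \emph{J. Funct. Anal.} 122 (1994), 333--360.
\bibitem{BCMQ} G. Bal, P. Cazeaux, D. Massatt, S. Quinn, Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation, arXiv:2602.08073.
\bibitem{Ba} J. Bardeen, Tunnelling from a many-particle point of view, \emph{Phys. Rev. Lett.} 6 (1961), 57--59.
\bibitem{BM} R. Bistritzer, A. H. MacDonald, Moir\'e bands in twisted double-layer graphene, \emph{Proc. Natl. Acad. Sci. USA} 108 (2011), 12233--12237.
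\bibitem{CM} E. Canc\`es, L. Meng, Semiclassical analysis of two-scale electronic Hamiltonians for twisted bilayer graphene, arXiv:2311.14011.
\bibitem{Cao} Y. Cao et al., Unconventional superconductivity in magic-angle graphene superlattices, \emph{Nature} 556 (2018), 43--50.
\bibitem{CNW} J. Chover, P. Ney, S. Wainger, Functions of probability measures, \emph{J. Analyse Math.} 26 (1973), 255--302.
\bibitem{DK} C. Davis, W. M. Kahan, The rotation of eigenvectors by a perturbation. III, \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.
\bibitem{Gr} M. Griesemer, Exponential decay and ionization thresholds in non-relativistic quantum electrodynamics, \emph{J. Funct. Anal.} 210 (2004), 321--340.
\bibitem{HS1} B. Helffer, J. Sj\"ostrand, Multiple wells in the semi-classical limit I, \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.
\bibitem{HS2} B. Helffer, J. Sj\"ostrand, Analyse semi-classique pour l'\'equation de Harper, \emph{M\'em. Soc. Math. France} 34 (1988).
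\bibitem{JM} I. Jauslin, V. Mastropietro, Incommensurate twisted bilayer graphene: emerging quasi-periodicity and stability, arXiv:2510.12918.
\bibitem{KLW} T. Kong, M. Luskin, A. B. Watson, Continuum limit for strained and relaxed twisted bilayer graphene, arXiv:2612.15626.
\bibitem{MCL} D. Massatt, S. Carr, M. Luskin, Electronic observables for relaxed bilayer 2D heterostructures in momentum space, arXiv:2109.15296.
\bibitem{MCLO} D. Massatt, S. Carr, M. Luskin, C. Ortner, Incommensurate heterostructures in momentum space, \emph{Multiscale Model. Simul.} 16 (2018); arXiv:1708.02320.
\bibitem{MLO} D. Massatt, M. Luskin, C. Ortner, Electronic density of states for incommensurate layers, \emph{Multiscale Model. Simul.} 15 (2017); arXiv:1608.01968.
\bibitem{Me} E. J. Mele, Commensuration and interlayer coherence in twisted bilayer graphene, \emph{Phys. Rev. B} 81 (2010), 161405.
\bibitem{QWM} X. Quan, A. B. Watson, D. Massatt, Construction and accuracy of electronic continuum models of incommensurate bilayer 2D materials, arXiv:2406.15712.
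\bibitem{QKLW} S. Quinn, T. Kong, M. Luskin, A. B. Watson, Higher-order continuum models for twisted bilayer graphene, arXiv:2502.08120.
\bibitem{WKML} A. B. Watson, T. Kong, A. H. MacDonald, M. Luskin, Bistritzer--MacDonald dynamics in twisted bilayer graphene, \emph{J. Math. Phys.} 64 (2023); arXiv:2207.13767.
\bibitem{Ze} S. Zelditch, Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I, in \emph{Spectral Geometry}, Proc. Sympos. Pure Math. 84, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
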